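\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Who is the infector? A short proof through the epidemic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Britton, Leung and Trapman determined the limiting fraction of the infected individuals of one type whose infector has another given type, in a general multi-type epidemic. We give a short proof of their theorem which needs no backward exploration of the epidemic graph and no coupling of that graph with a tree. The law of large numbers shows that the epidemic curve nearly solves the Kermack--McKendrick equation. The monotone solutions of this equation are given by Laplace transforms, and one integration yields the fraction. Only first moments of the numbers of contacts are required. The sharp bounds of the same authors follow by an integration by parts.
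\end{abstract}

\noindent 2020 Math.\ Subj.\ Classification: Primary 92D30; Secondary 60J80, 60F05, 45G15

\section{Introduction}

The final size of a large outbreak in a multi-type population depends, to first order, on how many contacts infected individuals make and not on when they make them. This changes if we ask who caused the infections. An individual may be contacted several times, and only the earliest contact transmits the disease. The fraction $\rho_{ij}$ of the type $j$ cases that are caused by individuals of type $i$ is therefore decided by a race.

Britton, Leung and Trapman \cite{BLT} expressed $\rho_{ij}$ through the martingale limits of a backward branching process. Their proof explores the potential infectors of one individual for a time of order $\log n$, where $n$ is the population size, and couples the exploration with the branching process by total variation and birthday estimates. It then grows the epidemic conditionally on the explored set, and uses the stable age distribution to decide where that set is hit. This evaluates the expected fraction. A separate argument with Borel distributions gives sharp bounds, which are applied to symptomatic and asymptomatic cases in \cite{LTB}.

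In this paper we count contacts instead. A contact with type $j$ causes an infection with probability close to the current susceptible fraction of that type. So the number of infections from $i$ to $j$ is close to the integral of this fraction against the number of contacts from $i$ to $j$. The law of large numbers shows that these curves nearly satisfy the Kermack--McKendrick equation, \emph{uniformly on the whole time axis}. We may therefore move the origin of time to the middle of the outbreak and take a limit by Helly's theorem. The initial phase disappears to $-\infty$, and we never need to know how long it lasts. The branching process serves only to solve the limiting equation. The argument gives convergence in probability directly, and it needs no rates of convergence.

The description of the epidemic curve by the Laplace transform of a backward martingale limit is due to Barbour and Reinert \cite{BR} and was extended by Huang and R\"ollin \cite{HR}. Both papers use forward and backward couplings, and assume second moments and some regularity of the contact times. Diekmann \cite{Diek} showed by analytic methods that the single-type equation on the whole line has one non-trivial monotone solution up to translation. We prove the multi-type statement that we need (Lemma~\ref{lem:solve}). The idea of deriving such uniqueness from Nerman's theorem \cite{Ner} appears in Biggins and Kyprianou \cite{BK}, and a tree representation of the equation started at a finite time is given in \cite{DFS}. Centring time at a level crossing is familiar from Markov epidemics, see e.g.\ \cite{JLW}. Apart from textbook facts, the only result that we quote is the branching process limit theorem that is needed to state the formula.

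Section~\ref{sec:model} contains the model and the two theorems. Three lemmas are proved in Section~\ref{sec:tools}, and the theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:disc} comments on the scope of the method.

\section{Model, notation and main results}\label{sec:model}

\subsection{Model and notation}

We write $[K]=\{1,\dots,K\}$ and $|z|=\sum_k|z_k|$ for $z\in\R^K$. Exponentials of vectors and inequalities between vectors are understood coordinatewise. A measure on $[0,\infty)$ is identified with its distribution function, which is zero on $[-\infty,0)$.

The population consists of $n$ individuals, of whom $n_i$ have type $i\in[K]$. Each individual of type $i$ carries an independent copy of a vector $(\xi_{i1},\dots,\xi_{iK})$ of point processes on $[0,\infty)$, whose coordinates may be dependent. If it is infected at time $\sigma$, then for each point $a$ of its $j$-th process it contacts an individual of type $j$ at time $\sigma+a$. Its targets are drawn uniformly without replacement from all individuals of type $j$, and points after the $n_j$-th are ignored. A susceptible target becomes infected, and the contacting individual is its infector. The initial infectives are infected at time $0$.

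\begin{assumption}\label{ass:1}
For every $i\in[K]$ we have $n_i/n\to p_i>0$ as $n\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:2}
The law of $(\xi_{i1},\dots,\xi_{iK})$ does not depend on $n$, and $\sum_j\xi_{ij}$ has no multiple points. The mean measures $\E[\xi_{ij}(da)]$ have no atoms, and $m_{ij}=\E[\xi_{ij}(\infty)]<\infty$.
\end{assumption}

\begin{assumption}\label{ass:3}
The matrix $M=(m_{ij})$ is irreducible and has spectral radius $R_0>1$.
\end{assumption}

\begin{assumption}\label{ass:4}
The set of initial infectives is non-empty, is independent of the point processes and targets, and has size $o_p(n)$.
\end{assumption}

This includes the setting of \cite{BLT}. That paper also requires a rate in Assumption~\ref{ass:1}, a bound $n^\kappa$ with $\kappa<1$ on the largest number of contacts, and $O_p(1)$ initial infectives.

Let $N_j$ be the number of type $j$ individuals that are ever infected, and $N=\sum_jN_j$. Let $N_{ij}$ be the number of type $j$ individuals with an infector of type $i$.

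\subsection{Main results}

Put
\[
\mu_{ji}(da)=\frac{p_i}{p_j}\,\E[\xi_{ij}(da)].
\]
In the backward branching process, a particle of type $j$ bears children of type $i$ at the ages given by a Poisson process with intensity $\mu_{ji}$, independently for different particles and types. Start with one ancestor of type $j$, born at time $0$. Let $Z^j_k(t)$ be the number of type $k$ particles born by time $t$, let $Z^j=\sum_kZ^j_k$, and let $\pi_j=\Prob(Z^j(t)\to\infty)$.

We use the following form of the strong law for general branching processes (\cite[Theorem 5.4]{Ner} and \cite[Theorem 2.4, Proposition 4.1]{IM}; see also Remark~\ref{rem:nerman}). There are $\alpha>0$, positive constants $u_1,\dots,u_K$ with sum $1$, and finite random variables $W^j\geq0$ such that, for all $j,k\in[K]$,
\begin{equation}\label{eq:nerman}
e^{-\alpha t}Z^j_k(t)\to u_kW^j\quad\text{a.s.\ as }t\to\infty,
\qquad \Prob(W^j>0)=\pi_j>0.
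\end{equation}
In particular $W^j=\lim_t e^{-\alpha t}Z^j(t)$. Define
\[
A_{ij}=\sum_{r=1}^{X_{ij}}e^{-\alpha\tau_{ijr}}W^i(r),\qquad A_j=\sum_{i=1}^KA_{ij}.
\]
Here $X_{ij}$ is Poisson with mean $p_im_{ij}/p_j$, the $\tau_{ijr}$ have distribution function $\E[\xi_{ij}(\cdot)]/m_{ij}$, the $W^i(r)$ are copies of $W^i$, and all these variables are independent. If $m_{ij}=0$, then $A_{ij}=0$.

We call the outbreak \emph{large} if $N\geq\omega_n$, where $\omega_n$ is any sequence with $\omega_n\to\infty$ and $\limsup\omega_n/n<\sum_jp_j\pi_j$. This covers the usual choices, such as $\log n$ or a small multiple of $n$. The first result is Theorem 2.7 of \cite{BLT}, under the assumptions above.

\begin{theorem}\label{thm:1}
The probability of a large outbreak stays bounded away from zero as $n\to\infty$. Given a large outbreak, $N_{ij}/\sum_kN_{kj}$ converges in probability to
\begin{equation}\label{eq:rho}
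\rho_{ij}=\frac1{\pi_j}\,\E\left[\frac{A_{ij}}{A_j}\,\ind(A_j>0)\right],
\end{equation}
for all $i,j\in[K]$. Moreover, $\sum_i\rho_{ij}=1$.
\end{theorem}

For the bounds, let $q_j=1-\pi_j$ and let $\tilde q_j$ be the smallest root in $(0,1]$ of $x=e^{-m_{jj}(1-x)}$. Both depend only on $M$ and $(p_i)$.

\begin{theorem}\label{thm:2}
For every $j\in[K]$,
\[
\rho_{jj}\leq\rho_{jj}^+:=1-\left(1-\frac{m_{jj}(\tilde q_j+q_j)}2\right)\frac{\tilde q_j-q_j}{1-q_j}.
\]
If all contact ages of type $j$ individuals are multiplied by $\lambda>0$, which leaves $M$ unchanged, then $\rho_{jj}\to\rho_{jj}^+$ as $\lambda\to0$.
\end{theorem}

\begin{remark}
Theorem 2.8 of \cite{BLT} concerns the case where $K=2$ and $(\xi_{i1},\xi_{i2})$ arises by giving the points of one process $\xi_i$ independent types with probabilities $p_1,p_2$. Then $\mu_{ji}=p_i\E[\xi_i(\cdot)]$ does not depend on $j$, and so neither do $\rho_{ij}=\rho_i$ and $q_j=q$. Here $q$ is the root in $(0,1)$ of $x=e^{-R_0(1-x)}$, and $m_{jj}=p_j\E[\xi_j(\infty)]$. Theorem~\ref{thm:2} gives the sharp bounds $1-\rho_{22}^+\leq\rho_1\leq\rho_{11}^+$. In the arXiv version of \cite{BLT} the leading ``$1-$'' is missing from the statement of that theorem, but is present at the end of its proof.
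\end{remark}

\section{Forward construction, epidemic curve and backward branching process}\label{sec:tools}

\subsection{The forward construction}

For each $i$ take independent copies $(\xi^r_{i1},\dots,\xi^r_{iK})$, $r\geq1$, of the contact processes, and give every point an independent uniform mark in $(0,1)$. The same variables are used for all $n$. Hand the $r$-th copy to the $r$-th individual of type $i$ to be infected, and denote its infection time by $\sigma_{ir}$. Thus $\sigma_{i1}\leq\sigma_{i2}\leq\cdots$.

Suppose that an individual contacts type $j$ after $d<n_j$ earlier contacts with that type, at a moment when $S$ individuals of type $j$ are susceptible. Its $d$ earlier targets are all infected. Given the past, the contact therefore causes an infection with probability
\begin{equation}\label{eq:success}
S/(n_j-d).
\end{equation}
We let it do so if its mark is at most this number. The infection times and the types of the infectors then have the correct joint law. All contact times are a.s.\ distinct, because each new copy is independent of the past and has neither fixed atoms nor multiple points.

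The first lemma is the classical threshold theorem, proved by thinning as in Whittle \cite{Whi}. It is used only to deal with the conditioning.

\begin{lemma}\label{lem:threshold}
There are $\varepsilon_0>0$ and an a.s.\ finite random variable $H$, not depending on $n$, such that $\Prob(H=0)>0$ and, for all large $n$, either $N\leq H$ or $N>\varepsilon_0n$.
\end{lemma}

\begin{proof}
Choose $v>0$ with $Mv=R_0v$, then $\delta>0$ with $(1-\delta)R_0>1$, and $0<\varepsilon_0<\delta\min_jp_j$. Let $D^r_{ij}$ count the points of $\xi^r_{ij}$ with mark at most $1-\delta$. If $n$ is large and $N\leq\varepsilon_0n$, then \eqref{eq:success} never falls below $1-\delta$, so $N_j\geq\sum_i\sum_{r\leq N_i}D^r_{ij}$. Multiplying by $v_j$ and summing gives $\sum_iQ_i(N_i)\leq0$, where
\[
Q_i(\ell)=\sum_{r\leq \ell}\Big(\sum_jD^r_{ij}v_j-v_i\Big).
\]
The $Q_i$ are independent random walks with positive drift. Hence a.s.\ only finitely many vectors $(\ell_i)$ satisfy $\sum_iQ_i(\ell_i)\leq0$, and with positive probability only the zero vector does. Let $H$ be the largest value of $\sum_i\ell_i$ among these vectors.
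\end{proof}

\subsection{The epidemic curve}

For $t\in\R$ let $f^n_j(t)$ be the fraction of the type $j$ individuals that are infected by time $t$, and let
\[
\Lambda^n_{ij}(t)=\frac1{n_j}\sum_{r\leq N_i}\xi^r_{ij}(t-\sigma_{ir}).
\]
We write $\mu_{ji}*f_i(t)=\int f_i(t-a)\,\mu_{ji}(da)$ and $(\mu*f)_j=\sum_i\mu_{ji}*f_i$.

\begin{lemma}\label{lem:lln}
For all $i,j\in[K]$, the following tend to zero in probability:
\begin{gather}
\sup_{t\in\R}\big|\Lambda^n_{ij}(t)-\mu_{ji}*f^n_i(t)\big|,\label{eq:a}\\
\sup_{t\in\R}\Big|1-f^n_j(t)-\exp\Big(-\sum_k\Lambda^n_{kj}(t)\Big)\Big|,\label{eq:b}\\
\Big|\frac{N_{ij}}{n_j}-\int_\R\big(1-f^n_j(t-)\big)\,d\Lambda^n_{ij}(t)\Big|.\label{eq:c}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:a} we use the Glivenko--Cantelli argument for monotone classes (cf.\ \cite{DeH}). Let $G(a)=\E[\xi_{ij}(a)]$. Given $\varepsilon>0$, choose $-\infty=a_0<\dots<a_L=\infty$ with $G(a_\ell)-G(a_{\ell-1})\leq\varepsilon$ for all $\ell$. By the strong law of large numbers,
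\[
E_n:=\max_{\ell\leq L}\,\max_{k\leq n}\Big|\sum_{r\leq k}\big(\xi^r_{ij}(a_\ell)-G(a_\ell)\big)\Big|=o(n)\quad\text{a.s.}
\]
The infection times are ordered, so for every $t$ the indices $r$ with $t-\sigma_{ir}\in[a_{\ell-1},a_\ell)$ form an interval. On each such interval, bound $\xi^r_{ij}(t-\sigma_{ir})$ by $\xi^r_{ij}(a_{\ell-1})$ and $\xi^r_{ij}(a_\ell)$. This gives, for all $t$ at once,
\[
\Big|n_j\Lambda^n_{ij}(t)-\sum_{r\leq N_i}G(t-\sigma_{ir})\Big|\leq\varepsilon n+2LE_n.
\]
The sum equals $n_i(p_j/p_i)\,\mu_{ji}*f^n_i(t)$, so \eqref{eq:a} tends to zero.

For the other two quantities, condition on the initial infectives and on all the $\xi^r_{ij}$, but not on the marks. By the strong law there are a.s.\ $O(n)$ contacts in total, and at most $o(n)$ by any one individual. Number the contacts with type $j$ chronologically, and let $x_\ell$ be the susceptible fraction of type $j$ after $\ell$ of them. By \eqref{eq:success}, contact $k$ infects with conditional probability $x_{k-1}+o(1)$, uniformly in $k$. The type of the contacting individual is known before the mark is examined. So the number of infections from $i$ to $j$, minus the sum of the corresponding conditional probabilities, is a martingale with $O(n)$ steps of size at most $1$. By Doob's inequality its largest absolute value is $O_p(\sqrt n)$. Hence, uniformly in $\ell$, the number of infections caused by type $i$ among the first $\ell$ contacts is
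\[
\sum_{k\leq\ell}x_{k-1}\ind(\text{contact $k$ is made by type $i$})+o_p(n).
\]
Taking all contacts shows that \eqref{eq:c} tends to zero.

Summing over $i$ instead, and using $x_0=1-o_p(1)$, we get $x_\ell=y_\ell+e_\ell$, where $y_\ell=1-n_j^{-1}\sum_{k<\ell}x_k$ and $\max_\ell|e_\ell|=o_p(1)$. As $y_0=1$ and $y_{\ell+1}=(1-1/n_j)y_\ell-e_\ell/n_j$, induction gives $|y_\ell-(1-1/n_j)^\ell|\leq\max_k|e_k|$. Thus $x_\ell=e^{-\ell/n_j}+o_p(1)$ uniformly in $\ell$, which is the assertion about \eqref{eq:b}.
\end{proof}

\subsection{The (backward) branching process}

Lemma~\ref{lem:lln} says that $f^n$ nearly solves the Kermack--McKendrick equation
\begin{equation}\label{eq:km}
f=1-\exp(-\mu*f),\qquad f:\R\to[0,1]^K\text{ non-decreasing}.
\end{equation}
Every solution is continuous, since $\mu$ has no atoms. Its limits $f(\pm\infty)$ solve the final size equation
\begin{equation}\label{eq:final}
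z=F(z):=1-\exp(-\mu(\infty)z),\qquad z\in[0,1]^K.
\end{equation}
The only solutions of \eqref{eq:final} are $0$ and $\pi=(\pi_j)$. Indeed, $\pi$ is a solution by the branching property, and non-zero solutions are strictly positive by irreducibility. If $z,z'$ are two of them and $\theta=\min_jz_j/z'_j<1$, then strict concavity gives $z\geq F(\theta z')>\theta z'$ in every coordinate, contradicting the definition of $\theta$.

\begin{lemma}\label{lem:solve}
If $f$ solves \eqref{eq:km} and $f(-\infty)=0$, then there is $c\in[0,\infty)$ such that
\[
1-f_j(t)=\E\big[\exp(-ce^{\alpha t}W^j)\big]\qquad\text{for all }t\in\R,\ j\in[K].
\]
\end{lemma}

\begin{proof}
We regard the infections before a time $T$ as an external force, and let $T\to-\infty$. Fix $\delta>0$ with $\sum_{i,j}\mu_{ji}(\delta)\leq1/2$. Below, $C$ denotes positive constants that depend only on $\mu$. Put
\[
g=\ind_{[T,\infty)}\cdot\mu*(f\ind_{(-\infty,T)}).
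\]
This function is non-negative and right-continuous. Its total variation is at most $C|f(T)|$, since that of $f\ind_{(-\infty,T)}$ is $2|f(T)|$. In the branching process with an ancestor of type $j$, let particle $x$ have type $k(x)$ and birth time $b(x)$, and set
\[
Y^j_T(t)=\sum_xg_{k(x)}(t-b(x))=\sum_k\int_{[T,\infty)}Z^j_k(t-s)\,dg_k(s).
\]
Consider the equation $h=1-\exp(-g-\mu*h)$ for functions $h:\R\to[0,1]^K$ that vanish before $T$. By \eqref{eq:km} it is solved by $f\ind_{[T,\infty)}$. By the Laplace functional of the ancestor's Poisson offspring, it is also solved by $h_j(t)=1-\E[e^{-Y^j_T(t)}]$. It has only one solution: if two solutions agree before $s$, then the supremum of their distance on $[s,s+\delta]$ is at most half of itself. Hence
\begin{equation}\label{eq:rep}
1-f_j(t)=\E\big[e^{-Y^j_T(t)}\big]\qquad\text{for }T\leq t.
\end{equation}

For $s\in[T,T+\delta]$, monotonicity and $\mu*f\geq f$ give
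\[
g(s)\geq\int_{(\delta,\infty)}\mu(da)f(T-a)\geq f(T)-\mu(\delta)f(T),
\]
so that $|g(s)|\geq|f(T)|/2$. Therefore
\[
c_T:=\sum_ku_k\int_{[T,\infty)} e^{-\alpha s}\,dg_k(s)
=\alpha\sum_ku_k\int_T^\infty e^{-\alpha s}g_k(s)\,ds\geq C^{-1}e^{-\alpha T}|f(T)|.
\]
By \eqref{eq:nerman}, a.s.\ for every $\varepsilon>0$ there is a finite random $D_\varepsilon$ such that $|Z^j_k(s)-u_kW^je^{\alpha s}|\leq\varepsilon e^{\alpha s}+D_\varepsilon$ for all $k$ and all real $s$. It follows that
\begin{equation}\label{eq:Y}
\big|Y^j_T(t)-c_Te^{\alpha t}W^j\big|
\leq C\big(\varepsilon e^{\alpha(t-T)}+D_\varepsilon\big)|f(T)|
\leq C\varepsilon e^{\alpha t}c_T+CD_\varepsilon|f(T)|.
\end{equation}

Let $T\to-\infty$ along a sequence on which $c_T\to c\in[0,\infty]$, and recall that $f(T)\to0$. If $c=\infty$, then \eqref{eq:Y} gives $Y^j_T(t)\to\infty$ a.s.\ on $\{W^j>0\}$. By \eqref{eq:rep} we would have $f_j(t)\geq\pi_j$ for all $t$, contrary to $f(-\infty)=0$. So $c<\infty$, and \eqref{eq:Y} gives $Y^j_T(t)\to ce^{\alpha t}W^j$ a.s. Bounded convergence in \eqref{eq:rep} finishes the proof.
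\end{proof}

\begin{remark}\label{rem:nerman}
Like \cite{BLT}, we use \eqref{eq:nerman} for irreducible $M$, while the standing assumptions of \cite{IM} are worded for matrices without zeros. The reduction to one type in \cite{IM} needs only irreducibility, as we now recall. Let $\hat\mu(\theta)=\int e^{-\theta a}\mu(da)$. Then $\hat\mu(\alpha)$ has spectral radius $1$, with left and right Perron vectors $u$ and $w$. The particles of type $j$ form a single-type process with atomless mean offspring measure. Counted with the characteristic $\phi_k$ it equals $Z^j_k$, where $\phi_k(t)$ is the number of type $k$ particles born by time $t$ whose line of descent contains no type $j$ particle but the ancestor. The cycles from $j$ of the irreducible Markov chain with transition probabilities $\hat\mu_{ik}(\alpha)w_k/w_i$ show that this process has Malthusian parameter $\alpha$ and that $\E\int e^{-\alpha t}d\phi_k(t)=u_k/u_j$. For some $\theta\in(0,\alpha)$, deleting row and column $j$ of $\hat\mu(\theta)$ leaves spectral radius below $1$. So the mean offspring measure and $\E[d\phi_k]$ have finite Laplace transforms at $\theta$, and \cite[Theorem 5.4]{Ner} applies. Finally, the martingale given by the generation sums of $w_{k(x)}e^{-\alpha b(x)}/w_j$ is bounded in $L^2$, because offspring are Poisson and $\hat\mu(2\alpha)$ has spectral radius below $1$. The discounted single-type offspring is a conditional expectation of its limit. Hence the $x\log x$ condition holds, and $W^j>0$ a.s.\ on survival.
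\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

Let $\Delta_n$ be the maximum of \eqref{eq:a}--\eqref{eq:c} over $i$ and $j$. We first prove a deterministic statement: along any sequence of realisations with $n\to\infty$, $N>\varepsilon_0n$ and $\Delta_n\to0$,
\begin{equation}\label{eq:claim}
N_j/n_j\to\pi_j\qquad\text{and}\qquad N_{ij}/n_j\to\pi_j\rho_{ij}.
\end{equation}

Letting $t\to\infty$ in \eqref{eq:a} and \eqref{eq:b} shows that every limit point of $f^n(\infty)$ solves \eqref{eq:final}. It is non-zero because $N>\varepsilon_0n$. So $f^n(\infty)\to\pi$, which is the first half of \eqref{eq:claim}.

Now shift time in each realisation so that $|f^n|$ first reaches or exceeds $|\pi|/2$ at time $0$. This does not change $\Delta_n$. By Helly's theorem, every subsequence has a further subsequence along which $f^n$ converges pointwise to a non-decreasing $f$, and it suffices to prove \eqref{eq:claim} along the latter. By \eqref{eq:a} and bounded convergence, $\Lambda^n_{ij}\to\Lambda_{ij}:=\mu_{ji}*f_i$ pointwise. By \eqref{eq:b}, $f$ solves \eqref{eq:km}. Hence $f$ is continuous and $|f(0)|=|\pi|/2$, which forces $f(-\infty)=0$ and $f(\infty)=\pi$. The monotone functions $f^n_j$ and $\Lambda^n_{ij}$ thus converge on $[-\infty,\infty]$ to continuous limits. So $f^n_j\to f_j$ uniformly and $d\Lambda^n_{ij}\to d\Lambda_{ij}$ weakly, and \eqref{eq:c} gives
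\[
N_{ij}/n_j\to\int_\R(1-f_j)\,d\Lambda_{ij}.
\]

To evaluate the integral, apply Lemma~\ref{lem:solve}, where $c>0$ since $f\neq0$. Substitute $\theta=ce^{\alpha t}$. The compound Poisson variable $A_{ij}$ satisfies
\[
\E\big[e^{-\theta A_{ij}}\big]
=\exp\Big(-\int\big(1-\E\big[e^{-\theta e^{-\alpha a}W^i}\big]\big)\,\mu_{ji}(da)\Big)=e^{-\Lambda_{ij}(t)}.
\]
Since $1-f_j=\prod_ke^{-\Lambda_{kj}}$ and $A_{1j},\dots,A_{Kj}$ are independent, we have $(1-f_j)\,d\Lambda_{ij}=\E[A_{ij}e^{-\theta A_j}]\,d\theta$. Therefore
\begin{equation}\label{eq:integral}
\int_\R(1-f_j)\,d\Lambda_{ij}=\int_0^\infty\E\big[A_{ij}e^{-\theta A_j}\big]\,d\theta
=\E\left[\frac{A_{ij}}{A_j}\ind(A_j>0)\right]=\pi_j\rho_{ij}.
\end{equation}
This proves \eqref{eq:claim}. The left-hand sides of \eqref{eq:integral} sum over $i$ to $\int df_j=\pi_j$, so $\sum_i\rho_{ij}=1$.

By Lemma~\ref{lem:threshold} and $N\geq1$, we have $\liminf\Prob(N>\varepsilon_0n)\geq\Prob(H=0)>0$. By Lemma~\ref{lem:lln} there are $\delta_n\to0$ with $\Prob(\Delta_n>\delta_n)\to0$. The convergence \eqref{eq:claim} is uniform over the realisations with $N>\varepsilon_0n$ and $\Delta_n\leq\delta_n$, because it holds along every sequence of them. So \eqref{eq:claim} holds in probability given $N>\varepsilon_0n$.

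Finally, this event differs from $\{N\geq\omega_n\}$ by an event of vanishing probability. Indeed, $\Prob(\omega_n\leq N\leq\varepsilon_0n)\leq\Prob(H\geq\omega_n)\to0$, while $\Prob(\varepsilon_0n<N<\omega_n)\to0$ by the first half of \eqref{eq:claim}. The theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:2}}

Take $f$ and $\Lambda_{ij}$ from Section~\ref{sec:proof1}. Abbreviate $m=m_{jj}$, $q=q_j$, $\tilde q=\tilde q_j$, and put
\[
s=1-f_j,\qquad B=\sum_{i\neq j}\Lambda_{ij},\qquad\gamma(x)=-\log x-m(1-x).
\]
The convex function $\gamma$ is positive and decreasing on $(0,\tilde q)$, zero at $\tilde q$, and negative on $(\tilde q,1)$. Write $\gamma^+=\max(\gamma,0)$. By \eqref{eq:km},
\begin{equation}\label{eq:B}
B(t)=\gamma(s(t))+\int\big(f_j(t)-f_j(t-a)\big)\,\mu_{jj}(da).
\end{equation}
Both $B$ and the integral are non-negative, so $B\geq\gamma^+(s)$. Also $\gamma(q)=B(\infty)\geq0$ and $q<1$, so $q\leq\tilde q$. By \eqref{eq:integral} and integration by parts,
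\begin{align*}
(1-q)(1-\rho_{jj})=\int_\R s\,dB&=q\gamma(q)+\int_\R B\,df_j\\
&\geq q\gamma(q)+\int_q^{\tilde q}\gamma(x)\,dx=\int_q^{\tilde q}(1-mx)\,dx.
\end{align*}
The last integral equals $(1-q)(1-\rho_{jj}^+)$, which proves the bound.

The loss in this inequality is $\int(B-\gamma^+(s))\,df_j$. It remains to show that the integrand tends to zero uniformly as $\lambda\to0$. The measures $\mu_{ji}$ with $i\neq j$ do not depend on $\lambda$ and have no atoms. So $B(t)=\sum_{i\neq j}\int\mu_{ji}(t-y)\,df_i(y)$ has a modulus of continuity $\psi$ that does not depend on $\lambda$. Given $t\in\R$, $\delta>0$ and an integer $L\geq1$, the pigeonhole principle gives $t'\in[t-\delta,t]$ with $f_j(t')-f_j(t'-\delta/L)\leq1/L$. Using \eqref{eq:B} at $t'$, and $\gamma(s(t'))\leq\gamma^+(s(t))$, we obtain
\[
B(t)-\gamma^+(s(t))\leq\psi(\delta)+m/L+\mu_{jj}\big((\delta/L,\infty)\big).
\]
The last term vanishes as $\lambda\to0$. Now let $L\to\infty$ and $\delta\to0$. \qed

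\section{Discussion}\label{sec:disc}

The constant $c$ in Section~\ref{sec:proof1} is determined by $|f(0)|=|\pi|/2$. So the proof also shows that, given a large outbreak, the centred curve $f^n$ converges uniformly in probability to the function in Lemma~\ref{lem:solve}. This is the limiting shape found in \cite{BR,HR}, obtained here from first moments. The method does not give the time at which the outbreak takes off, which the couplings of \cite{BR} do provide.

The sampling scheme enters only through \eqref{eq:success}. If targets are drawn with replacement, as in the usual formulation of the SEIR epidemic, one puts $d=0$ and the proofs are unchanged. Finally, \eqref{eq:integral} shows that $\rho_{ij}$ can be computed from a numerical solution of \eqref{eq:km}, without simulating the variables $W^i$.

\begin{thebibliography}{99}

\bibitem{BR} A.~D. Barbour and G.~Reinert. Approximating the epidemic curve. \emph{Electron. J. Probab.} 18, no.~54, 2013. arXiv:1301.3288.

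\bibitem{BK} J.~D. Biggins and A.~E. Kyprianou. Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} 25:337--360, 1997.

\bibitem{BLT} T.~Britton, K.~Y. Leung and P.~Trapman. Who is the infector? General multi-type epidemics and real-time susceptibility processes. arXiv:1801.08799, 2018.

\bibitem{DeH} J.~DeHardt. Generalizations of the Glivenko--Cantelli theorem. \emph{Ann. Math. Statist.} 42:2050--2055, 1971.

\bibitem{Diek} O.~Diekmann. Limiting behaviour in an epidemic model. \emph{Nonlinear Anal.} 1:459--470, 1977.

\bibitem{DFS} J.-J. Duchamps, F.~Foutel-Rodier and E.~Schertzer. General epidemiological models: law of large numbers and contact tracing. arXiv:2106.13135, 2021.

\bibitem{HR} Y.~Huang and A.~R\"ollin. The SIR epidemic on a dynamic Erd\H{o}s--R\'enyi random graph. arXiv:2404.12566, 2024.

\bibitem{IM} A.~Iksanov and M.~Meiners. Rate of convergence in the law of large numbers for supercritical general multi-type branching processes. \emph{Stochastic Process. Appl.} 125:708--738, 2015. arXiv:1401.1368.

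\bibitem{JLW} S.~Janson, M.~Luczak and P.~Windridge. Law of large numbers for the SIR epidemic on a random graph with given degrees. \emph{Random Structures Algorithms} 45:726--763, 2014.

\bibitem{LTB} K.~Y. Leung, P.~Trapman and T.~Britton. Who is the infector? Epidemic models with symptomatic and asymptomatic cases. arXiv:1801.08815, 2018.

\bibitem{Ner} O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57:365--395, 1981.

\bibitem{Whi} P.~Whittle. The outcome of a stochastic epidemic: a note on Bailey's paper. \emph{Biometrika} 42:116--122, 1955.

\end{thebibliography}

\end{document}
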